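\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Nongaussianity from Nonlocal Inflation\\ to All Orders in the Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the tree-level bispectrum of nonlocal hill-top inflation, keeping
the metric perturbations, the departure from de Sitter space and all orders of
the potential. As in earlier work, only the adiabatic mode is taken to be
excited. We show that the curvature perturbation freezes, and we obtain
$f_{NL}$ for arbitrary triangles through second order in slow roll. It is that
of a canonical field with an explicit effective potential, plus one new shape.
For $p$-adic inflation, the published enhancement $f_{NL}\propto\sqrt p/\ln p$
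turns out to be the first Taylor term of a bounded function. We show that no
positive power of $p$ survives at any order of the slow roll expansion. For a
string coupling of order unity we find $f_{NL}\simeq0.02$, four orders of
magnitude below the previous predictions, and a tensor ratio $r\simeq0.03$.
\end{abstract}

\section{Introduction}

A slowly rolling canonical inflaton gives a nonlinearity parameter $f_{NL}$ of
the order of the spectral tilt \cite{Maldacena}. Scalar theories with
infinitely many derivatives have been proposed as an exception. They can
inflate on very steep potentials \cite{BBC,Lidsey}, so slow roll does not
obviously limit their cubic coupling. Barnaby and Cline \cite{BC1} estimated
that $p$-adic inflation gives $f_{NL}\sim120$ at string coupling $g_s\sim1$.
Their estimate omitted the metric perturbations and the evolution of the
background, and it contained a late-time divergence which put the conservation
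of the curvature perturbation $\zeta$ in doubt.

A more refined calculation \cite{BC2}, reviewed in \cite{review}, gave
$f_{NL}\propto\sqrt p/\ln p$, or about $430\,g_s$ for sixty e-foldings. As far
as we know this is still the most complete result. It too expands about the
maximum of the potential and keeps only the cubic self-interaction. Equations
which include the metric were derived by Koshelev and Vernov \cite{KV}, but
only at linear order in the fluctuations.

Here we remove these approximations, and the answer changes. Our results are
the following.
\begin{enumerate}
\item The curvature perturbation and its bispectrum become constant outside the
horizon, at each order in slow roll.
\item Through second order in slow roll, $f_{NL}$ is given by (\ref{main}).
At first order it is fixed by $n_s$ and $r$, however large the cubic coupling.
Nonlocality first shows itself at second order, through a shape which we find
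in closed form.
\item In $p$-adic inflation the expansion about the maximum is an expansion in
a quantity of size $10^6g_s$. We resum it, and show that the coefficient of the
$n$th order in slow roll grows at most like $(\ln p)^{n-1}$.
\end{enumerate}
These statements hold at tree level, in the single-mode state defined in
subsection \ref{sec:fluct}.

Several ingredients are borrowed. Auxiliary fields obeying a diffusion equation
were used for nonlocal actions in \cite{CMN,MN}. The friction-dominated
$p$-adic background and its energy density were found in \cite{BBC}. The split
into tangential and normal fluctuations comes from multi-field inflation
\cite{Gordon}, and our treatment of a turning trajectory follows
\cite{Cheung,Achucarro}.

Section \ref{sec:local} puts the theory in local form and treats its background
and fluctuations. Section \ref{sec:padic} specializes to the $p$-adic string.
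The bispectrum is calculated in section \ref{sec:ng}, and in section
\ref{sec:ex} we return to the two examples of \cite{BC1}. The appendices justify
the power counting and its uniformity in $p$.

\section{Nonlocal Hill-top Inflation in Local Form}
\label{sec:local}

We couple Einstein gravity to the Lagrangian of \cite{BC1}, in units $m_s=1$
and with signature $(-,+,+,+)$:
\begin{equation}
\label{L}
\mathcal L=\gamma^4\Big[\tfrac12\phi F(\Box)\phi-U(\phi)\Big],\qquad
F(z)=\sum_{n\ge1}c_nz^n,\qquad
U=U_0-\frac{\mu^2}{2}\phi^2+\frac g3\phi^3+\cdots .
\end{equation}
The potential is analytic and is not truncated. The inflaton corresponds to a
root $F(-\omega^2)=-\mu^2$ with $\omega^2>0$ and $F'(-\omega^2)>0$. We assume
that $F(-n\omega^2)\neq-\mu^2$ for integers $n\ge2$. The kinetic function is
either a polynomial or of the exponential type
\begin{equation}
\label{Fexp}
F(z)=F_\infty-Q(z)\,e^{-\ell z/\omega^2},\qquad \ell>0,
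\end{equation}
with $Q$ a polynomial. In the second case we require $U''\ne F_\infty$ at
horizon crossing. The $p$-adic, string field theory and toy kinetic functions
of \cite{BC1} all have the form (\ref{Fexp}).

\subsection{Auxiliary Fields}

Let $\Phi=(\phi_0,\phi_1,\dots)$ be a sequence of independent scalars, and define
\begin{gather}
\label{Lloc}
\mathcal L_{\rm loc}=-\tfrac12g^{\mu\nu}G(\partial_\mu\Phi,\partial_\nu\Phi)-W(\Phi),\\
\label{GW}
G(A,B)=\gamma^4\sum_{j,k\ge0}c_{j+k+1}A_jB_k,\qquad
W=\gamma^4\Big[U(\phi_0)+\tfrac12\sum_{j,k\ge1}c_{j+k}\phi_j\phi_k\Big].
\end{gather}
With $(T\Phi)_k=\phi_{k+1}$, the variation is, up to a total derivative,
\begin{equation}
\label{var}
\delta\mathcal L_{\rm loc}=G(\delta\Phi,\Box\Phi-T\Phi)
+\gamma^4\,\delta\phi_0\Big[\sum_{k\ge1}c_k\phi_k-U'(\phi_0)\Big].
\end{equation}
Set $\phi_j=\Box^j\phi$. The first term vanishes, and the second gives the
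nonlocal field equation. After integration by parts, $c_n\phi\Box^n\phi$ occurs
$n$ times in the kinetic term of (\ref{Lloc}) and $n-1$ times in $W$, so
(\ref{Lloc}) reduces to (\ref{L}). This holds in any metric, and the action is
stationary in $\phi_1,\phi_2,\dots$, so the two stress tensors also agree.
We thus have a two-derivative theory with a constant but indefinite field space
metric $G$, in which metric perturbations can be treated in the usual way.

For polynomial $F$ only finitely many fields appear. For (\ref{Fexp}) we
represent a sequence by its profile $A(s)=\sum_j(-s/\omega^2)^jA_j/j!$. Then
$T=-\omega^2\partial_s$, and the beta function integral gives
\begin{equation}
\label{Gexp}
G(A,B)=\frac{\gamma^4}{\omega^2}\,Q(-\omega^2\partial_\ell)
\int_0^\ell ds\,A(s)\,B(\ell-s).
\end{equation}
The field equations take the diffusion form of \cite{CMN,MN},
\begin{equation}
\label{diff}
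(\Box+\omega^2\partial_s)\Phi(s)=0,\qquad
Q(-\omega^2\partial_s)\Phi\big|_{s=\ell}=F_\infty\Phi(0)-U'(\Phi(0)).
\end{equation}

\subsection{Background Dynamics}

Let $\Pb(t)$ be the solution which leaves the maximum in the far past, where
$3M_p^2H_0^2=V_0\equiv\gamma^4U_0$. As a clock we use the solution $u=e^\sigma$
of $\Box u=-\omega^2u$ which vanishes in the far past. Primes on background
quantities denote $d/d\sigma$. Define
\begin{equation}
\label{defs}
h=\frac{\dot\sigma}{H},\qquad \kappa=G(\Pb',\Pb'),\qquad
d\chi=\sqrt\kappa\,d\sigma,\qquad V(\chi)=W(\Pb).
\end{equation}
We work where $\kappa>0$. The Einstein equations are exactly
$3M_p^2H^2=\frac12\dot\chi^2+V$ and $2M_p^2\dot H=-\dot\chi^2$. The expansion
history is therefore that of a canonical field $\chi$ with potential $V$.

By the slow roll expansion we mean the expansion in $\eta=-\omega^2/3H_0^2$ at
fixed $F$, $U$ and $u$. We never take $u$ to be small. At leading order
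\begin{equation}
\label{sr}
h=\frac{\omega^2}{3H^2}=|\eta|\frac{V_0}{V},\qquad
F(-\omega^2\partial_\sigma)\bar\phi=U'(\bar\phi),\qquad
\frac{dV}{d\sigma}=-\omega^2\kappa .
\end{equation}
The second equation fixes $\bar\phi=\sum_na_nu^n$ recursively from $a_1=1$.
On the vectors $(1,z,z^2,\dots)$ the form $G$ is $\gamma^4$ times the divided
difference of $F$. Hence
\begin{equation}
\label{kappa}
\kappa=\gamma^4\sum_{m,n\ge1}mn\,a_ma_n\,
\frac{F(-m\omega^2)-F(-n\omega^2)}{(n-m)\omega^2}\,u^{m+n},
\end{equation}
where the quotient means $F'(-n\omega^2)$ if $m=n$. In the exponential case the
profile is $\Pb(s)=\bar\phi(\sigma+s)$, and (\ref{Gexp}) sums this series.

Since $a_2=g/[F(-2\omega^2)+\mu^2]$, the series begins
\[
\kappa=A^2u^2-\frac{4g\gamma^4}{\omega^2}u^3+\cdots,\qquad A^2=\gamma^4F'(-\omega^2).
\]
This gives $V=V_0-\frac12\omega^2\chi^2+\frac13g\gamma^4(\chi/A)^3+\cdots$,
which has the mass and normalization of \cite{Lidsey} and the expected on-shell
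cubic coupling.

Let $N=\ln a$. From (\ref{sr}), the leading slow roll parameters are
\begin{equation}
\label{srp}
\begin{gathered}
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{h\,\omega^2\kappa}{2V},\qquad
\epsilon_2\equiv\frac{d\ln\epsilon}{dN}=h(\ln\kappa)'+4\epsilon,\\
\xi\equiv M_p^4\frac{V_{,\chi}V_{,\chi\chi\chi}}{V^2}=\frac{h^2}{2}(\ln\kappa)'' .
\end{gathered}
\end{equation}
One further quantity has no canonical counterpart. The trajectory bends in
field space, and its unit tangent $e=\Pb'/\sqrt\kappa$ turns at the rate
\begin{equation}
\label{Omega}
\Omega^2\equiv G(\dot e,\dot e)
=H^2h^2\left[\frac{G(\Pb'',\Pb'')}{\kappa}-\Big(\frac{\kappa'}{2\kappa}\Big)^2\right].
\end{equation}
Because $G$ is indefinite, $\Omega^2$ can be negative.

\subsection{Fluctuations}
\label{sec:fluct}

A point near the trajectory can be written uniquely as $\Pb(\chi)+\nu$ with
$G(\nu,e)=0$. We choose slices of constant $\chi$, so that
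\begin{equation}
\label{gauge}
\Phi=\Pb(t)+\nu(t,{\bf x}),\qquad G(\nu,\dot\Pb)=0,\qquad
g_{ij}=a^2e^{2\zeta}\delta_{ij}.
\end{equation}
Tensor modes do not enter the scalar bispectrum at tree level. Differentiating
the orthogonality condition gives
$G(\dot\Pb,\partial_\alpha\nu)=-\delta^0_\alpha\,G(\ddot\Pb,\nu)$. The
background equation gives $\nu\cdot\partial W(\Pb)=-G(\ddot\Pb,\nu)$.
Substituting these in (\ref{Lloc}), we find without approximation
\begin{equation}
\label{Lexact}
\begin{split}
\mathcal L_{\rm loc}={}&\Big[-\tfrac12g^{00}\dot\chi^2-V(\chi)\Big]
+(1+g^{00})\,G(\ddot\Pb,\nu)\\
&-\tfrac12g^{\alpha\beta}G(\partial_\alpha\nu,\partial_\beta\nu)
-\Big[W(\Pb+\nu)-W(\Pb)-\nu\cdot\partial W(\Pb)\Big].
\end{split}
\end{equation}
The first bracket is the Lagrangian of a canonical inflaton in comoving gauge.
The only term linear in $\nu$ involves
$G(\ddot\Pb,\nu)=\dot\chi\,G(\dot e,\nu)$, and so is proportional to the turn.

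We must now choose a state. In general $F(z)+\mu^2$ has further roots; in the
$p$-adic theory there are infinitely many complex ones \cite{MN}. The
calculations of \cite{BC1,BC2} leave them unexcited and put the mode
$\Box=-\omega^2$ in the Bunch-Davies vacuum. We extend this choice away from
the maximum as follows. Let $S[\zeta_f]$ be the action of gravity plus
(\ref{Lloc}), evaluated on the solution which
\begin{enumerate}
\item[(i)] has fluctuations that decay when conformal time is continued to
$\tau=iw$, $w\to+\infty$;
\item[(ii)] has $\zeta=\zeta_f({\bf x})$ and $\nu=0$ on a final slice, after the
modes have left the horizon.
\end{enumerate}
The probability distribution of $\zeta_f$ is proportional to $|e^{iS}|^2$.

Condition (i) is the Bunch-Davies condition in the form used in
\cite{Maldacena}. Condition (ii) says that the final perturbation is adiabatic:
$\phi,\Box\phi,\Box^2\phi,\dots$ all read the same time. Removing unwanted modes
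by a future boundary condition is an idea of Lee and Wick \cite{LW}. At the
maximum, the vectors $(1,z,z^2,\dots)$ belonging to different roots are
$G$-orthogonal. There $\nu$ consists of just the additional modes, and we
recover the choice of \cite{BC1,BC2}.

\subsection{The Curvature Perturbation}
\label{sec:cons}

The term linear in $\nu$ does not involve the shift vector. The linearized
momentum constraint is therefore the canonical one \cite{Maldacena}, and gives
$1+g^{00}=2\dot\zeta/H$. The linear equations are
\begin{align}
\label{zeq}
\partial_t\Big[a^3\Big(M_p^2\epsilon\,\dot\zeta+\frac{G(\ddot\Pb,\nu)}{H}\Big)\Big]
&=aM_p^2\epsilon\,\nabla^2\zeta,\\
\label{nueq}
(\Box-T)\,\nu&=-\frac{2\dot\zeta}{H}\,\ddot\Pb+\Lambda\dot\Pb,
\end{align}
together with $\sum_kc_k\nu_k=U''(\bar\phi)\nu_0$. The multiplier $\Lambda$
enforces $G(\nu,\dot\Pb)=0$.

Let $\Box^{-1}$ be the inverse defined by (i) and by vanishing on the final
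slice. It is of order $H^{-2}$, while $T$ is of order $\omega^2\simeq3hH^2$ and
$\dot e$ is of order $hH$. The equations can thus be solved by iteration in $h$,
starting from the canonical $\zeta$ and
\begin{equation}
\label{nu0}
\nu\simeq-\dot\chi\,\dot e\;\Box^{-1}(1+g^{00}).
\end{equation}
For polynomial $F$ this is immediate. In the exponential case there is also a
thin boundary layer in $s$, and appendix A shows that it does not alter the
counting.

It follows that $\dot\zeta$ and $\nu$ are $\mathcal O(\tau^2)$ at late times,
up to logarithms, at every order. At zeroth order this is the canonical result.
The homogeneous solutions of $\Box$ behave as $1$ and $\tau^3$, and (ii) removes
the constant. Hence $\Box^{-1}$ maps an $\mathcal O(\tau^2)$ source in
(\ref{nueq}) to an $\mathcal O(\tau^2)$ field. Integrating (\ref{zeq}) then
gives $\dot\zeta=\mathcal O(\tau^2)$ at the next order, which completes the
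induction.

The cubic part of $S$ is the cubic action evaluated on this linear solution.
Each term of (\ref{Lexact}) which contains $\nu$ is $\mathcal O(\tau^4)$, and is
integrable with the measure $d\tau/\tau^4$. The same is true of canonical terms
with two or more decaying factors. As in \cite{Maldacena}, the rest are total
derivatives and the spatial curvature term. Their divergent parts are real
functionals of $\zeta_f$ and drop out of $|e^{iS}|^2$. So the bispectrum has a
finite late-time limit, and the divergence met in \cite{BC1} is absent.

\section{Application to $p$-adic Inflation}
\label{sec:padic}

Write $\psi=1-\phi$ and take $p\ge2$. The $p$-adic theory has
\begin{equation}
\mathcal L=\gamma^4\Big[-\tfrac12\psi\,p^{-\Box/2}\psi+\frac{\psi^{p+1}}{p+1}\Big],
\qquad \gamma^4=\frac{p^2}{g_s^2(p-1)},
\end{equation}
so that $\omega^2=2$, $\ell=\ln p$ and $Q=F_\infty=1$. In terms of the profile
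$\psi(s)$,
\begin{equation}
\label{Wp}
W=\gamma^4\Big[\tfrac12\psi(0)\psi(\ell)-\frac{\psi(0)^{p+1}}{p+1}
-\tfrac12\int_0^\ell ds\,\psi(\ell-s)\,\partial_s\psi(s)\Big].
\end{equation}
The leading background equation is $\bar\psi(\sigma+\ell)=\bar\psi(\sigma)^p$,
with solution $\bar\psi=e^{-u}$ \cite{BBC}. The profile is then $e^{-x}$, where
we define
\begin{equation}
x=ue^s,\qquad \tilde x=ue^{\ell-s},\qquad y=2\sqrt p\,u,\qquad
X=x+\tilde x=y\cosh(s-\ell/2).
\end{equation}
Its derivatives are $\bar\psi'=-xe^{-x}$ and $\bar\psi''=(1-x)\bar\psi'$, and
$x\tilde x=y^2/4$. Equations (\ref{Gexp}) and (\ref{sr}) now give
\begin{gather}
\label{kp}
\kappa=\frac{\gamma^4}{4}\,y^2Z(y),\qquad
Z(y)=\int_0^{\ell/2}d\theta\,e^{-y\cosh\theta},\\
\label{Vp}
V=\frac{\gamma^4}{2}\int_0^{\ell/2}d\theta\,
\frac{1+y\cosh\theta}{\cosh^2\theta}\,e^{-y\cosh\theta},\qquad
\chi=\frac{\gamma^2}{2}\int_0^y dy_1\sqrt{Z(y_1)} .
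\end{gather}
This is the effective potential $V(\chi)$ in parametric form. At $y=0$ it equals
$\frac12\gamma^4(p-1)/(p+1)=V_0$, as it must. The function $V(y)$ is the energy
density obtained in \cite{BBC}; the fluctuations depend also on $\kappa$ and
$\Omega$.

Let $\av{\cdot}$ be the average over $0\le s\le\ell$ with weight $e^{-X}$. Using
$X'=X$ and $(1-x)(1-\tilde x)=1-X+y^2/4$, we obtain
\begin{equation}
\label{pinv}
(\ln\kappa)'=2-\av X,\qquad
(\ln\kappa)''=\av{X^2}-\av X^2-\av X,\qquad
\frac{\Omega^2}{H^2}=\frac{h^2}{4}\big(y^2-\av X^2\big).
\end{equation}
These averages are bounded independently of $p$. In the variable $q=X-y\ge0$
the weight is $q^{-1/2}e^{-q}dq$ times the nonincreasing function
$(q+2y)^{-1/2}\,{\bf 1}_{q<q_{\max}}$. By Chebyshev's integral inequality, such a
factor can only lower the mean of an increasing function. Therefore
\begin{equation}
\label{mom}
0\le\av{(X-y)^n}\le\frac{\Gamma(n+\frac12)}{\Gamma(\frac12)} .
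\end{equation}
In particular, for all $p$,
\begin{equation}
\label{bounds}
y\le\av X\le y+\tfrac12,\qquad
|\xi|\le\frac{h^2}{2}\big(y+\tfrac34\big),\qquad
0\le-\frac{\Omega^2}{H^2}\le\frac{h^2}{16}(1+4y).
\end{equation}

\section{Calculation of the Bispectrum}
\label{sec:ng}

We write
$\av{\zeta_{{\bf k}_1}\zeta_{{\bf k}_2}\zeta_{{\bf k}_3}}
=(2\pi)^3\delta^{(3)}(\sum{\bf k}_i)\,B$ and define
\begin{equation}
\label{fdef}
B=\tfrac65f_{NL}\,(P_1P_2+P_2P_3+P_3P_1),
\end{equation}
where $P_i=P(k_i)\simeq H^4/(2\dot\chi^2k_i^3)$ is the power spectrum. The sign
convention is that of \cite{BC2}. We set $k_t=k_1+k_2+k_3$.

\subsection{Eliminating the Normal Fluctuations}

By (\ref{Lexact}), $S=S_{\rm can}+\delta S$. Here $S_{\rm can}$ is the on-shell
action of the canonical theory with potential $V(\chi)$, including all its
gravitational interactions. The correction begins with a single exchange of
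$\nu$. From (\ref{nu0}),
\begin{equation}
\label{dS}
\delta S=-\tfrac12\dot\chi^2\Omega^2\int d^4x\sqrt{-g}\;Y\,\Box^{-1}Y,\qquad
Y=1+g^{00},
\end{equation}
evaluated on the canonical solution. This is of order $h^2$ relative to the
kinetic term of $\zeta$. Mass insertions, the time dependence of the
coefficients, self-interactions of $\nu$ and the back-reaction of $\nu$ on the
canonical solution each cost at least one more power of $h$. So the power
spectrum is canonical up to a relative correction of order $h^2$, and
(\ref{dS}) contains the entire noncanonical part of $f_{NL}$ at order $h^2$.

The integral is covariant, and we evaluate it in the flat gauge, where the
comoving time is $t+\pi$. There the metric perturbations are of order
$\epsilon$ \cite{Maldacena,Cheung}. To the required accuracy the metric is de
Sitter, $\Box\pi=0$, $\zeta_f=-H\pi_f$ and $Y=-2\dot\pi+(\partial\pi)^2$.
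Since $\Box\pi^2=2(\partial\pi)^2$,
\[
\Box^{-1}(\partial\pi)^2=\tfrac12\big(\pi^2-[\pi^2]\big),
\]
where $[\pi^2]$ is the solution of the free wave equation which obeys (i) and
equals $\pi^2$ on the final slice. The operator $\Box^{-1}$ is symmetric, so the
cubic part of (\ref{dS}) is
\begin{equation}
\label{dS3}
\delta S_3=\dot\chi^2\Omega^2\int d^4x\sqrt{-g}\;\dot\pi\,\big(\pi^2-[\pi^2]\big).
\end{equation}

\subsection{The Time Integral}

On the contour $\tau=iw$ the modes are $D_k=(1+kw)e^{-kw}$, with
$\dot D_k=Hk^2w^2e^{-kw}$, and $i\int dt\,a^3=H^{-4}\int_0^\infty dw/w^4$.
If $\dot\pi$ carries momentum ${\bf k}_1$, then $[\pi^2]$ carries $-{\bf k}_1$.
We therefore need
\begin{equation}
I_1=\int_0^\infty\frac{dw}{w^2}\,e^{-k_1w}\big(D_{k_2}D_{k_3}-D_{k_1}\big).
\end{equation}
Introduce a small cutoff $w>\delta$ and let $L_c=\ln(c\delta)+\gamma_E$. Up to
terms which vanish with $\delta$,
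\[
\int_\delta^\infty\frac{dw}{w}e^{-cw}=-L_c,\qquad
\int_\delta^\infty\frac{dw}{w^2}e^{-cw}=\frac1\delta+c\,(L_c-1).
\]
The term $D_{k_2}D_{k_3}$ contributes $1/\delta+k_1L_{k_t}-k_t+k_2k_3/k_t$. The
term $D_{k_1}$ contributes $1/\delta+k_1L_{2k_1}-2k_1$. Their difference is
finite:
\begin{equation}
\label{I}
I_1=k_1\ln\frac{k_t}{2k_1}+2k_1-k_t+\frac{k_2k_3}{k_t}.
\end{equation}
We define $I_2$ and $I_3$ by cyclic permutation.

A term $\frac16\int\mathcal C\,\zeta_{{\bf k}_1}\zeta_{{\bf k}_2}\zeta_{{\bf k}_3}$
in $\ln|e^{iS}|^2$, with $\mathcal C$ symmetric, contributes
$\mathcal CP_1P_2P_3$ to $B$. Symmetrizing (\ref{dS3}) and using
$\pi_f=-\zeta_f/H$, we get
\begin{equation}
\label{dB}
\delta B=-4\,\frac{\dot\chi^2}{H^4}\,\frac{\Omega^2}{H^2}\,P_1P_2P_3\sum_ik_i^2I_i .
\end{equation}

\subsection{The Nonlinearity Parameter}

For $S_{\rm can}$ we use two published results. At first order in slow roll
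\cite{Maldacena}, $1-n_s=2\epsilon+\epsilon_2$, $r=16\epsilon$ and
$f_{NL}=\frac5{12}(1-n_s+r\mathcal S_1/8)$, where
\begin{equation}
\mathcal S_1=\frac{1}{\sum_ik_i^3}\Big[\frac12\sum_{i\ne j}k_ik_j^2
+\frac4{k_t}\sum_{i<j}k_i^2k_j^2\Big]-\frac32 .
\end{equation}
This function ranges from $0$ on squeezed triangles to $5/6$ on equilateral
ones. The second-order term $f^{(2)}_{\rm can}$ is given in closed form in
\cite{BRS}. It is a linear combination of $\epsilon^2$, $\epsilon\epsilon_2$,
$\epsilon_2^2$ and $\xi$, with coefficients that depend only on ratios of
momenta, and it respects the squeezed-limit relation
$f_{NL}=\frac5{12}(1-n_s)$.

Adding (\ref{dB}) gives our main result,
\begin{equation}
\label{main}
\boxed{\;f_{NL}=\frac5{12}\Big(1-n_s+\frac r8\,\mathcal S_1\Big)+f^{(2)}_{\rm can}
-\frac53\,\frac{\Omega^2}{H^2}\,\mathcal S_2+\mathcal O(h^3),\qquad
\mathcal S_2=\frac{\sum_ik_i^2I_i}{\sum_ik_i^3}.\;}
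\end{equation}
The parameters are those of the exact background at horizon crossing.

The new shape is bounded: $|I_i|\le k_t$ implies $|\mathcal S_2|\le3$. It
vanishes in the squeezed limit, so the consistency relation holds through second
order. On equilateral triangles $\mathcal S_2=\ln\frac32-\frac23$, and the
nonlocal term is $0.435\,\Omega^2/H^2$.

To check the sign and normalization, replace $\Box^{-1}$ in (\ref{dS}) by
$-1/m^2$, as is appropriate for a heavy field. For $k_i=1$ the integral $I_1$
becomes
\[
\frac{2}{m^2}\int_0^\infty dw\,e^{-3w}\Big[w^2+\tfrac12(1+w)^2\Big]=\frac{7}{9m^2}.
\]
Then $f_{NL}=-\frac{35}{108}(c_s^{-2}-1)$ with $c_s^{-2}-1=4\Omega^2/m^2$, which
is the known value for a slightly reduced sound speed \cite{Achucarro,Chen}.

\subsection{Higher Orders in Slow Roll}

Equation (\ref{main}) is an expansion at fixed couplings. With $p\sim10^{13}$,
a single factor of $\sqrt p$ in the remainder would overwhelm it. Appendix B
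excludes this. Write $f_{NL}\sim\sum_{n\ge1}f_n|\eta|^n$ for the $p$-adic
theory, and suppose that $y\le y_{\max}$ at horizon crossing. Then
\begin{equation}
\label{all}
|f_n|\le C_n(\ln p)^{n-1}\qquad\text{for all }p\ge2,
\end{equation}
where $C_n$ depends only on $n$, $y_{\max}$ and the shape of the triangle. The
logarithms come from corrections to the background, which form a series in
$|\eta|\ln p/3$.

\section{Examples}
\label{sec:ex}

\subsection{$p$-adic Inflation at Large $p$}

For $p\gg1$ and $pu\gg1$ the integrals (\ref{kp}) and (\ref{Vp}) become modified
Bessel functions, $Z=K_0(y)$ and $V=V_0\,yK_1(y)$. The number of e-foldings
remaining is
\begin{equation}
N_e=\int\frac{d\sigma}{h}=\frac{K_0(y)}{|\eta|},
\end{equation}
up to a term of order unity from the end of inflation. With $R=K_0(y)/K_1(y)$ we
have $h=R/(yN_e)$, $\epsilon=R^2/(2N_e)$ and $\av X=y/R$. Hence, at leading order,
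\begin{equation}
\label{pred}
1-n_s=\frac{3R^2+2R/y-1}{N_e},\qquad r=\frac{8R^2}{N_e},\qquad
\frac{\Omega^2}{H^2}=-\frac{1-R^2}{4N_e^2}.
\end{equation}
Neither $p$ nor $g_s$ appears. Tabulated Bessel functions give the following
values for $N_e=60$.
\begin{center}
\begin{tabular}{c|cc|cc|c}
$y$ & $n_s$ & $r$ & $f_{NL}$ (squeezed) & $f_{NL}$ (equilateral)
& nonlocal term (equilateral)\\ \hline
0.3 & 0.957 & 0.027 & 0.018 & 0.019 & $-2.4\times10^{-5}$\\
0.4 & 0.961 & 0.035 & 0.016 & 0.018 & $-2.2\times10^{-5}$\\
0.5 & 0.964 & 0.042 & 0.015 & 0.017 & $-2.1\times10^{-5}$
\end{tabular}
\end{center}
The scalar amplitude is
\begin{equation}
A_\zeta^2=\frac{H^2}{4\pi^2\kappa h^2}=\frac{2g_s^2}{3\pi^2\,p\,h^3y^2K_0(y)} .
\end{equation}
Setting $A_\zeta^2=2.1\times10^{-9}$ at $y=0.4$ gives
$p\simeq2\times10^{13}g_s^2$. This is the same region of parameters in which
\cite{BC1} found $f_{NL}\sim120\,g_s$.

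The source of the disagreement can be identified. For $pu\ll1$ the weight
$e^{-X}$ is nearly constant, and (\ref{pinv}) gives
\begin{equation}
\label{lin}
\av X\simeq\frac{2(p-1)u}{\ln p},\qquad
\xi\simeq-\eta^2\,\frac{(p-1)u}{\ln p}.
\end{equation}
This is the contribution of the cubic vertex at the maximum. Suppose that we use
it at $u=p^{-1/2}e^{-N_e|\eta|}$, the horizon-crossing value of \cite{BBC,BC1}.
We get $|\xi|\simeq\eta^2e^{-N_e|\eta|}\sqrt p/\ln p$. Up to a factor $\sqrt2$,
this is the magnitude of the parameter which produces the large $f_{NL}$ in
equations (4.9) and (5.5) of \cite{BC2}.

But at that point $pu\sim10^6g_s$, so (\ref{lin}) does not apply. For $g_s=1$ it
would give $\av X\sim6\times10^4$, whereas (\ref{bounds}) shows that
$\av X\le0.9$. The field is close to the maximum, $u\ll1$, yet the interaction
$\psi^p=e^{-pu}$ is far from its Taylor polynomials. The higher vertices cancel
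the growth of the cubic one.

The resummation also raises $r$ above the bound $r<0.006$ of \cite{BBC}. The
table lies close to the limit $r<0.036$ \cite{BK} and to the Planck value
$n_s=0.9649\pm0.0042$ \cite{Planck}, and below the Planck+ACT value
$0.9709\pm0.0038$ \cite{ACT}. The model is thus tested by $n_s$ and $r$ rather
than by $f_{NL}$. A precise fit would need the next background correction,
since $|\eta|\ln p/3\simeq0.2$ at $g_s=1$.

\subsection{The Toy Model with Exponential Kinetic Function}

The second example of \cite{BC1} has $F=1-e^{-\beta z}$, $\mu^2=1$ and a cubic
potential. Its field equation is $e^{-\beta\Box}\phi=2\phi-g\phi^2$. With
$\psi=1-g\phi$ this reads
\[
e^{-\beta\Box}\psi=\psi^2 .
\]
It is therefore the $p=2$ theory, up to rescalings and a constant vacuum energy.
Equations (\ref{pinv}) and (\ref{bounds}) apply with $y=2\sqrt2\,gu$.

Since $\av X\ge y$, equation (\ref{srp}) shows that slow roll requires
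$hy\ll1$. In that regime $\xi$ and $\Omega^2/H^2$ are small, and (\ref{main})
gives $|f_{NL}|\ll1$. The value $f_{NL}\sim300$ in \cite{BC1} needs
$g\simeq3\times10^6$ at $u\simeq0.4$, which means $y\sim3\times10^6$. Slow roll
fails long before this point. The coupling cannot raise $f_{NL}$ without
changing $n_s$ by a comparable amount.

\section{Conclusions}

We have calculated the bispectrum of nonlocal hill-top inflation with gravity
and the full potential included. The curvature perturbation freezes, and at
first order in slow roll $f_{NL}$ takes its canonical value. The first
distinctive effect of nonlocality is the shape $\mathcal S_2$, whose amplitude
measures the bending of the trajectory in the space of the fields $\Box^j\phi$.
In $p$-adic inflation $f_{NL}\simeq0.02$ even at $g_s\sim1$. The larger values
found earlier come from truncating a series outside its range of validity.

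The calculation has three limitations. First, it is a tree-level calculation to
all orders in an asymptotic expansion. We have not proved that exact solutions
exist, nor bounded effects which are nonperturbative in $h$. In particular, the
tail $x\gtrsim1/h$ of the profile $e^{-x}$ does not vary slowly, although it is
exponentially suppressed in every coefficient of the expansion. The signal of
\cite{BC1,BC2} is itself of finite order in slow roll, so its cancellation does
not depend on this question.

Second, the single-mode state is an assumption, as it was in \cite{BC1,BC2},
and the shape $\mathcal S_2$ depends on it. A formal estimate suggests that the
smallness of $f_{NL}$ is more general. For $pu\gg1$ the potential (\ref{Wp}) is
quadratic in $\psi$, so slow roll gives $dG(\psi,\psi)/dN=-4M_p^2$. If all the
auxiliary fields were allowed to fluctuate, ghosts included, the $\delta N$
formula would give $f_{NL}=5/(12N_e)$, as in N-flation \cite{KL}.

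Third, we have justified the power counting only for polynomial $F$ and for the
class (\ref{Fexp}). Equations (\ref{kappa}) and (\ref{main}) make sense order by
order in $u$ for any entire $F$, but we have not established them in that
generality.

\appendix
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{APPENDIX A: Power Counting for Exponential Kinetic Functions}

For (\ref{Fexp}), the linear problem (\ref{nueq}) reads
\begin{equation}
\label{A1}
(\Box+\omega^2\partial_s)\nu=J\equiv-\frac{2\dot\zeta}{H}\ddot\Pb+\Lambda\dot\Pb,
\qquad Q(-\omega^2\partial_s)\nu\big|_{s=\ell}=(F_\infty-U'')\,\nu(0).
\end{equation}
The first equation is solved by
\begin{equation}
\label{out}
\nu_{\rm out}=\sum_{j\ge0}(-\omega^2\Box^{-1}\partial_s)^j\,\Box^{-1}J ,
\end{equation}
in which each term is smaller than the last by a factor $h$. We expand all
background quantities about horizon crossing in powers of $h\ln(-k\tau)$. At each
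order, $\nu_{\rm out}$ is then a finite sum of derivatives of the background
profile, multiplied by model-independent functions of $k\tau$.

This solution need not obey the second equation in (\ref{A1}). We therefore add
the homogeneous solution
\begin{equation}
\label{in}
\nu_{\rm in}(s)=e^{-s\Box/\omega^2}\Delta,\qquad
\Delta=\frac{Q(-\omega^2\partial_s)\nu_{\rm out}|_{s=\ell}}{F_\infty-U''}-\nu_{\rm out}(0).
\end{equation}
On the contour $\tau=iw$ the de Sitter operator is
\[
\Box=H^2\big(-w^2\partial_w^2+2w\,\partial_w+k^2w^2\big).
\]
With our boundary conditions it is self-adjoint in $L^2(dw/w^4)$, and Hardy's
inequality gives $\Box\ge9H^2/4$. The function $\Delta$ lies in this space,
because it is $\mathcal O(w^2)$ at small $w$ (up to logarithms) and decays
exponentially at large $w$. Thus $\nu_{\rm in}$ falls off as $e^{-3s/4h}$.
At $s=\ell$ it is smaller than any power of $h$, so
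$\nu_{\rm out}+\nu_{\rm in}$ solves (\ref{A1}) to all orders.

The form $G$ pairs $s$ with $\ell-s$. Two factors of $\nu_{\rm in}$ therefore
never overlap. Against a smooth profile $E$, Taylor expansion gives
\begin{equation}
\label{layer}
\int_0^\ell ds\,\nu_{\rm in}(s)\,E(\ell-s)\sim
\sum_{j\ge0}(-1)^j\,\partial_s^jE(\ell)\,(\omega^2\Box^{-1})^{j+1}\Delta .
\end{equation}
So the layer contributes to $G$ at relative order $h$. In $W$ it enters through
$\nu(0)$, and through one $s$-derivative under the integral, which can be moved
to the other factor by parts. These terms have the size of ordinary potential
terms, and are suppressed by $\omega^2/H^2\simeq3h$ relative to the kinetic term.

Finally, at each order the new part of $\Lambda$ enters the constraint
$G(\nu,\dot\Pb)=0$ as $\dot\chi^2\Box^{-1}\Lambda$. It is thus fixed by lower
orders, after a division by $\kappa$. This establishes the counting used in
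subsection \ref{sec:cons} and section \ref{sec:ng}.

\renewcommand{\theequation}{B-\arabic{equation}}
\setcounter{equation}{0}
\section*{APPENDIX B: Uniformity in $p$}

We now derive (\ref{all}). Throughout, $p\ge2$ and $y\le y_{\max}$, and
``bounded'' means bounded independently of $p$ and $y$. Restricting the integrals
(\ref{kp}) and (\ref{Vp}) to $\theta\le\frac12\ln2$ shows that $1/Z$ and $V_0/V$
are bounded. So is $\kappa/V$, since $y^2Z\le y^2K_0(y)$.

\paragraph{Two estimates.}
Call a profile \emph{regular} if it is $xe^{-x}$ times a polynomial in $x$ whose
coefficients are bounded functions of $(s,\sigma)$ with bounded derivatives.
Derivatives of regular profiles are regular. Let $\kappa_0$ denote the leading
value (\ref{kp}). Since $x,\tilde x\le X$, two regular profiles obey
\begin{equation}
\label{bulk}
|G(E_1,E_2)|\le C\kappa_0\av{(1+X)^m}\le C'\kappa_0
\end{equation}
for some $m$, by (\ref{mom}). We will also meet terms from the ends of the
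interval, where $X$ equals $X_e=(p+1)u$. They obey
\begin{equation}
\label{edge}
\gamma^4\,pu^2\,(1+X_e)^me^{-X_e}=\frac{\kappa_0}{Z}(1+X_e)^me^{-X_e}\le C\kappa_0 .
\end{equation}

\paragraph{The background.}
Let $b=\dot\sigma^2/\omega^2$. The definition of $u$ and the equation for
$\dot H$ give the exact relations
\begin{equation}
\label{exact}
\begin{gathered}
\Box=-\omega^2\big[\partial_\sigma+b\,(\partial_\sigma^2-\partial_\sigma)\big],\qquad
b=\frac{\omega^2}{9H^2}\big(1-b-\tfrac12b'\big)^2,\\
(3M_p^2H^2)'=-\omega^2\kappa\,\big(1-b-\tfrac12b'\big),
\end{gathered}
\end{equation}
where $\Box$ acts on homogeneous functions. Write the profile as
$e^{-\Theta}$. Then (\ref{diff}) becomes
\begin{equation}
(\partial_s-\partial_\sigma)\Theta=b\,(\Theta''-\Theta'-\Theta'^2),\qquad
\Theta(\ell,\sigma)=p\,\Theta(0,\sigma).
\end{equation}
We substitute $\Theta=x+\sum_{m\ge2}\theta_m(s,\sigma)x^m$. No source linear in
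$x$ arises, because $x''=x'$. At each order in $\eta$ we get finitely many
equations
\[
(\partial_s-\partial_\sigma)\theta_m=\rho_m,\qquad
\theta_m(\ell,\sigma)=p^{1-m}\theta_m(0,\sigma).
\]
Here $\rho_m$ is $b$ times a polynomial in the lower-order coefficients and
their $\sigma$-derivatives. Integrating along $s+\sigma={\rm const}$,
\begin{equation}
\theta_m(s,\sigma)=p^{1-m}\,\theta_m(0,\sigma+s-\ell)
-\int_0^{\ell-s}dv\,\rho_m(s+v,\sigma-v).
\end{equation}
The right side involves only earlier times, and it is a contraction because
$p^{1-m}\le\frac12$. There is a unique bounded solution, and it obeys
$\sup|\theta_m|\le2\ell\sup|\rho_m|$. The same estimate holds for
$\sigma$-derivatives, and the differential equation then controls
$s$-derivatives.

Now argue by induction. Suppose that the coefficient of $|\eta|^j$ in $b$, with
its derivatives, is $\mathcal O(\ell^{j-1})$ for $j\le n$. This is true for
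$n=1$, where $b=|\eta|V_0/3V$. Then at order $n$ we have
$\rho_m=\mathcal O(\ell^{n-1})$ and $\theta_m=\mathcal O(\ell^n)$. Every
derivative of $\bar\psi$ at that order is $\ell^n$ times a regular profile. By
(\ref{bulk}) the corresponding correction to $\kappa$ is
$\mathcal O(\ell^n\kappa_0)$. Equations (\ref{exact}) then give the hypothesis
for $n+1$, since $\omega^2\int\kappa_0\,d\sigma\le V_0$.

\paragraph{The fluctuations.}
The quadratic and cubic parts of $S$ require only the linear solution of
appendix A. We suppress below the factors $(|\eta|\ell)^j$ which accompany
background corrections. By (\ref{out}), $\nu_{\rm out}$ is built from regular
profiles. The denominator in (\ref{in}) is
\[
F_\infty-U''=p\,\bar\psi(0)^{p-1}=p\,\bar\psi(\ell)/\bar\psi(0).
\]
A regular profile at $s=\ell$ carries the factor $pu\,e^{-pu}$, which cancels
the exponential in this denominator. Hence $\Delta$ and $\nu(0)$ are $ue^{-u}$
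times polynomials in $u$ and $pu$ with bounded coefficients.

Three kinds of term involving $\nu$ now occur in the action and in the equations
for $\zeta$ and $\Lambda$.
\begin{enumerate}
\item Pairings of two regular profiles. These obey (\ref{bulk}).
\item Layer terms (\ref{layer}), and the quadratic end terms $\nu(0)\nu(\ell)$ and
$p\,\bar\psi(0)^{p-1}\nu(0)^2$ from (\ref{Wp}). Each is $\gamma^4pu^2e^{-X_e}$ times a
polynomial in $u$ and $pu$, and obeys (\ref{edge}).
\item The cubic vertex $\gamma^4p(p-1)\bar\psi(0)^{p-2}\nu(0)^3$. This is
$\gamma^4pu^2\cdot(p-1)u\,e^{-X_e}$ times such a polynomial, and it also obeys
(\ref{edge}).
\end{enumerate}
The canonical terms involve only $\epsilon$ and its logarithmic derivatives,
which were bounded above.

We divide $S$ by its overall factor $\dot\chi^2/H^4=\kappa h^2/H^2$. Every order
in $h$ is then a finite sum of bounded coefficients multiplied by time
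integrals. The integrals do not depend on $p$, and their contributions to
$|e^{iS}|^2$ converge by subsection \ref{sec:cons}. The only possible growth with
$p$ is through the factors $(|\eta|\ell)^j$. By (\ref{main}), $f_{NL}$ contains at
least one power of $h$ in addition to these. The coefficient of $|\eta|^n$ is
therefore $\mathcal O(\ell^{n-1})$, which is (\ref{all}).

\end{document}
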